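\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Almost simple groups isospectral to their socle]{On almost simple groups isospectral to their linear or unitary socle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a finite simple linear or unitary group of dimension $n\geqslant 3$ in odd characteristic. Grechkoseeva determined the groups between $L$ and $\Aut L$ that have the same element orders as $L$. We give a shorter, self-contained proof. It treats linear and unitary groups together, and it uses neither the conjugacy classes nor the spectra of symplectic and orthogonal groups.
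\end{abstract}

\maketitle

\section{Introduction}

The set of element orders of a finite group $G$ is its \emph{spectrum} $\omega(G)$; we use the same notation for cosets. Two groups are \emph{isospectral} when their spectra coincide. For most nonabelian simple groups $L$, every finite group isospectral to $L$ is isomorphic to a group $G$ with $L\leq G\leq\Aut L$. In particular, this holds for linear and unitary groups of dimension at least four in odd characteristic \cite[Theorem 1]{GSV}. To list the groups isospectral to $L$, one then has to know which such $G$ are \emph{admissible}, that is, satisfy $\omega(G)=\omega(L)$. An automorphism $\alpha$ is called admissible if $\langle L,\alpha\rangle$ is.

For linear and unitary groups of dimension three, the answer is due to Zavarnitsine \cite{Z04,Z06}. Extensions of odd degree in dimension at least five were treated in \cite{G08,GS}. The full answer in odd characteristic was obtained by Grechkoseeva \cite{G17}; see also the survey \cite{Sur}. Her proof relies on those four papers. It computes the spectrum of the coset of the graph automorphism from Wall's classification of conjugacy classes \cite{W}, results of Fulman and Guralnick \cite{FG}, spinor norms, and the spectra of symplectic and orthogonal groups \cite{B11}. It then analyzes the $2$-subgroups of $\Out L$, separately for linear and unitary groups.

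We prove the three main theorems of \cite{G17} for all $n\geqslant3$ without these ingredients. Apart from textbook facts on classical groups, we use only the theorems of Lang--Steinberg and Zsigmondy. The argument rests on three observations. First, only elements with at most two blocks can produce new orders. Second, for field and graph-field automorphisms of any order, twisted by any diagonal automorphism, these elements are essentially controlled by the single divisibility condition \eqref{e:star}. Third, for the graph automorphism it is enough to know the eigenvalues of $gg^{-\top}$ and the fact that $g^\top-g$ is skew-symmetric. The full spectrum of the graph coset, which is also found in \cite{G17}, is not needed and is not computed here.

We retain from \cite{G17} the use of Shintani descent, most of the element orders that witness non-admissibility, and the passage to a subfield of odd index in Section 5. Other sources are indicated where they are used.

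We now fix notation. We write $(a_1,\dots,a_s)$ and $[a_1,\dots,a_s]$ for the greatest common divisor and the least common multiple. The largest divisor of $a$ composed of primes dividing $c$ is $(a)_c$, and $(a)_{c'}=|a|/(a)_c$. In these expressions, and in statements about element orders, a negative integer stands for its absolute value.

Let $p$ be an odd prime, $F$ the algebraic closure of the field of order $p$, and $\mu_a$ the group of $a$th roots of unity in $F$. Let $n\geqslant3$ and $H=GL_n(F)$. For $R=\pm p^j$ with $j\in\mathbb Z$, let $\sigma_R$ be the automorphism of the abstract group $H$ that raises the entries to the power $p^j$ and, if $R<0$, also applies $g\mapsto g^{-\top}$. Thus $\sigma_R\sigma_{R'}=\sigma_{RR'}$. Put $\varphi=\sigma_p$ and $\tau=\sigma_{-1}$. For $j\geqslant1$ put $GL_n(R)=C_H(\sigma_R)$, and define $PGL_n(R)$ and $PSL_n(R)$ accordingly. This is Ennola's convention: $GL_n(-q)=GU_n(q)$.

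Throughout the paper,
$$q=p^m,\quad \varepsilon=\pm1,\quad Q=\varepsilon q,\quad L=PSL_n(Q),\quad d=(n,Q-1).$$
Let $\delta$ be the automorphism of $L$ induced by $\diag(\zeta,1,\dots,1)$, where $\zeta$ generates $\mu_{Q-1}$. We denote an automorphism and its image in $\Out L$ by the same letter. Then (see \cite[Chapter 2]{KL})
$$\Out L=\langle\delta\rangle\rtimes\Phi,\qquad \Phi=\langle\varphi,\tau\rangle/\langle\sigma_Q\rangle,\qquad |\delta|=d,\qquad \delta^{\sigma_R}=\delta^R.$$
In particular, the conjugacy class of $\sigma_R\delta^i$ in $\Out L$ depends only on $i$ modulo $(d,R-1)$.

\begin{theorem}\label{t:graph}
The automorphism $\tau$ is admissible if and only if none of the following conditions holds. Under each condition, the indicated number $a$ lies in $\omega(\tau L)\setminus\omega(L)$.
\begin{itemize}
\item[(i)] $n=p^{t-1}+2$ with $t\geqslant1$, and $Q\equiv3\pmod4$; $a=4p^t$.
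\item[(ii)] $n=2^t+1$ with $t\geqslant1$, and $d>1$; $a=2(Q^{(n-1)/2}-1)$.
\item[(iii)] $n=p^{t-1}+1$ with $t\geqslant1$; $a=2p^t$.
\item[(iv)] $n$ is even, $(n)_2\leqslant(Q-1)_2$, and $Q\equiv1\pmod4$; $a=Q^{n/2}+1$.
\item[(v)] $n$ is even, $(n)_{2'}>3$, and $(d)_{2'}>1$; $a=2[Q^{(n)_2}-1,Q^{n/2-(n)_2}+1]$.
\end{itemize}
\end{theorem}

To state the other two theorems, put
$$b=\begin{cases}(m)_3&\text{if $n=4$ and $12\mid Q+1$},\\ ((Q-1)/d,m)_d&\text{otherwise}.\end{cases}$$
Let $\psi$ generate the subgroup of order $(b)_{2'}$ of $\langle\varphi\rangle\leq\Out L$, and let $\phi=\varphi^{m/(b)_2}$ and $\eta=\delta^{(d)_{2'}}$. Call $n$ \emph{special} if $n=p^s+2^v+1$ for some $s\geqslant0$ and $v\geqslant1$. When $n-1$ is a power of $p$, this just means that $n=2^v+2$.

\begin{theorem}\label{t:lin}
Let $L=PSL_n(q)$ and $L<G\leq\Aut L$. The group $G$ is admissible if and only if some $\Out L$-conjugate of $G/L$ lies in $\langle\alpha\rangle$, where $\alpha$ is taken from a row of Table $1$ whose conditions hold.
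\end{theorem}

\begin{table}[ht]
\caption{}
\small
\begin{tabular}{|l|l|l|}
\hline
\multicolumn{2}{|c|}{Conditions}&\multicolumn{1}{c|}{$\alpha$}\\
\hline
$n-1$ a power of $p$,&$m$ even; $(b)_2>2$ or $(n)_2<(p-1)_2$&$\varphi^{m/2}\tau\eta$\\
\cline{2-3}
$n$ not special&$(m)_2=2$, $(n)_2<(p+1)_2$&$\varphi^{m/2}\eta$\\
\hline
$n-1$ not a power&$\tau$ not admissible&$\psi$\\
\cline{2-3}
of $p$, $b$ odd&$\tau$ admissible&$\psi\tau$\\
\hline
$n-1$ not a power&no further condition&$\psi\phi$; $\psi\phi^i\tau$, $2i\mid(b)_2$\\
\cline{2-3}
of $p$, $b$ even&$n$ not special&$\psi\phi^{2j}\tau\eta$, $4j\mid(b)_2$\\
\cline{2-3}
&$n$ not special, $(n)_2<(p-1)_2$&$\psi\phi\tau\eta$\\
\cline{2-3}
&$n$ not special, $(n)_2<(p+1)_2$&$\psi\phi\eta$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{t:uni}
Let $L=PSU_n(q)$ and $L<G\leq\Aut L$. The group $G$ is admissible if and only if $n-1$ is not a power of $p$ and some $\Out L$-conjugate of $G/L$ lies in $\langle\alpha\rangle$, where
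$$\alpha=\begin{cases}\psi&\text{if $\tau$ is not admissible},\\
\psi\tau&\text{if $\tau$ is admissible, $4\mid n$ and $n\geqslant16$},\\
\psi\varphi^{(m)_{2'}}&\text{otherwise}.\end{cases}$$
\end{theorem}

These are Theorems 1--3 of \cite{G17}, where the exception for $n=4$ is built into $\psi$ rather than $b$. We deduce the last two from one statement, Proposition \ref{p:main}.

\section{Spectra of linear and unitary groups and arithmetic lemmas}

\begin{lemma}\label{l:ar}
Let $R$ be an odd integer with $|R|>1$, and let $k,e\geqslant1$.
\begin{itemize}
\item[(a)] If a prime $r$ divides $R-1$, then $(R^k-1)_r=(k)_r(R-1)_r$, except that $(R^k-1)_2=(k)_2(R+1)_2$ when $k$ is even and $R\equiv3\pmod4$. In particular, $(R^k-1)_r$ is a strictly increasing function of $(k)_r$.
\item[(b)] If all prime divisors of $k$ divide $R^k-1$, then $k(R^e-1)$ divides $R^{ke}-1$.
\item[(c)] If $(k,e)=1$, then $(R^k-1)/(R-1)$ divides $(R^{ke}-1)/(R^e-1)$.
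\item[(d)] If $e\geqslant3$, there is a prime $r_e(R)$ modulo which $R$ has order $e$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is standard, and (d) is Zsigmondy's theorem \cite{Zs}. In (b), each prime $r\mid k$ divides $R^{(k)_{r'}}-1$ by Fermat's theorem, and we apply (a) to $R^{e(k)_{r'}}$. Part (c) holds because $[R^k-1,R^e-1]=(R^k-1)(R^e-1)/(R-1)$ divides $R^{ke}-1$.
\end{proof}

The Lang--Steinberg theorem \cite[Theorem 10.1]{St} says that for $R=\pm p^j$ with $j\geqslant1$, all elements of the coset $\sigma_RH$ are conjugate under $H$. It follows that every $\sigma_Q$-invariant conjugacy class of $H$ meets $GL_n(Q)$, and the same is true in every dimension. Now $\sigma_Q$ preserves the sizes of Jordan blocks and raises eigenvalues to the power $Q$. Hence $GL_u(Q)$ contains a unipotent matrix $J_u$ with a single Jordan block. Also $GL_e(Q)$ contains a copy of $\mu_{Q^e-1}$ in which $\lambda$ has eigenvalues $\lambda,\lambda^Q,\dots,\lambda^{Q^{e-1}}$. The determinant maps this copy onto $\mu_{Q-1}$.

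Put $u_0=0$ and $u_t=p^{t-1}+1$ for $t\geqslant1$. These numbers are even, and for $t\geqslant1$ the least size of a unipotent Jordan block of order $p^t$ is $u_t$. A \emph{shape} is a tuple $(t;n_1,\dots,n_s)$ with $t,s\geqslant0$, $n_i\geqslant1$ and $u_t+n_1+\dots+n_s=n$. Its \emph{blocks} are $n_1,\dots,n_s$ and, if $t>0$, also $u_t$.

For $c\mid d$, let $X_c$ be the subgroup of index $c$ in $PGL_n(Q)$ containing $L$. It is the image of the group of matrices whose determinant is a $c$th power in $\mu_{Q-1}$, and $X_d=L$. The \emph{value} of a shape for $X_c$ is
$$w=\begin{cases}
p^t&\text{if }s=0,\\
(Q^n-1)/((Q-1)c)&\text{if }t=0,\ s=1,\\
p^t(Q^{n_1}-1)/c&\text{if }t>0,\ s=1,\\
[Q^{n_1}-1,Q^{n_2}-1]/(n',c)&\text{if }t=0,\ s=2,\\
p^t[Q^{n_1}-1,\dots,Q^{n_s}-1]&\text{if there are at least three blocks},
\end{cases}$$
where $n'=n/(n_1,n_2)$. Unless another group is named, values are taken for $L$. For $c=1$ and $c=d$, the description of the spectrum in the next lemma is due to Buturlakin \cite{B08}.

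\begin{lemma}\label{l:spec}
The set $\omega(X_c)$ consists of the divisors of the values of all shapes for $X_c$. The values of $(0;n-1,1)$ and of $(t;n_1)$ with $t>0$ are element orders in every coset that generates $X_c/L$.
\end{lemma}

\begin{proof}
Given a shape, embed $\langle J_{u_t}\rangle\times T$ block diagonally in $GL_n(Q)$, where $T=\prod_i\mu_{Q^{n_i}-1}$. Let $T_c$ be the group of elements of $T$ that map into $X_c$. We claim that the image $Y$ of $\langle J_{u_t}\rangle\times T_c$ in $X_c$ has exponent $w$. In the first three cases, $Y$ is cyclic of order $w$. In the last case, for each $i$ there is an element of $T$ of determinant $1$ whose $i$th component is a generator and which is trivial on some block. This gives the claim.

In the fourth case, the homomorphism $\rho(\lambda_1,\lambda_2)=\lambda_1/\lambda_2$ maps $T$ onto $\mu_{[Q^{n_1}-1,Q^{n_2}-1]}$. Its kernel is the diagonal copy of $\mu_{Q^{(n_1,n_2)}-1}$, whose determinants are exactly the $n'$th powers in $\mu_{Q-1}$. So $T_c\ker\rho$ has index $(n',c)$ in $T$, and $\rho(T_c)=\mu_w$. Since $\rho$ kills the scalars, $w$ divides the exponent of $Y$. Conversely, if $(\lambda_1,\lambda_2)\in T_c$, then $\lambda_1^w=\lambda_2^w\in\mu_{(n',c)}\leq\mu_{Q-1}$, so the $w$th power is scalar. This proves the claim, and $w\in\omega(X_c)$ because $Y$ is abelian. For the shapes in the second assertion, $Y$ is cyclic and maps onto $X_c/L$, so each generator of $X_c/L$ lifts to a generator of $Y$.

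Now let $x\in GL_n(Q)$ map into $X_c$, and let its unipotent part have order $p^t$. Its eigenvalues split into orbits of $\lambda\mapsto\lambda^Q$. If $t=0$, then $x$ is $H$-conjugate into some $T_c$. Otherwise $x$ has a Jordan block of size at least $u=u_t$, with eigenvalue $\lambda$, say. If $\lambda^Q=\lambda$, we scale $x$ so that $\lambda=1$. Then its semisimple part is conjugate into $T_c$ for a shape $(t;n_1,\dots,n_s)$.

If the orbit of $\lambda$ has length $e\geqslant2$, delete $u-1$ copies of this orbit, and replace them by the block $u$ and $e(u-1)-u$ blocks $1$. Together with the lengths of the remaining orbits, this gives a shape. If it has at least three blocks, its value is a multiple of $|x|$. Otherwise $e=u=2$ and $n=4$. Then $x^{p(Q+1)}$ is scalar, and $p(Q+1)$ divides the value of $(1;2)$.
\end{proof}

Two consequences will be used constantly. Suppose that $u_t+n_1+\dots+n_s=n-f$ with $f\geqslant0$. Adding $f$ blocks $1$, we see that
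\begin{equation}\label{e:room}
p^t[Q^{n_1}-1,\dots,Q^{n_s}-1]\in\omega(L)\quad\text{if}\quad f+(\text{number of blocks})\geqslant3.
\end{equation}
In the other direction, a divisor of the value restricts the shape. If it involves a prime modulo which $Q$ has order $e$, then $e$ divides some $n_i$. If it is a multiple of $2(Q^e-1)_2$, then $2(e)_2$ divides some $n_i$. We say that a number \emph{forces} a shape if it does not divide the value of any other shape (the order of the $n_i$ being ignored).

\section{Field and graph-field automorphisms}

From now on, $R$ denotes a number $\pm p^j$ with $j\geqslant1$, and $L_0=PSL_n(R)$. The next lemma is a form of Shintani descent. It merges the five cases of \cite[Lemma 3.3]{G17}, which extends \cite[Corollary 14]{Z06}. We prove it by means of commuting pairs, as in \cite[Section 2]{H}.

\begin{lemma}\label{l:sh}
Let $Q=\nu R^k$, where $\nu=\pm1$. There is a generator $\zeta_0$ of $\mu_{R-1}$ such that the corresponding diagonal automorphism $\delta_0$ of $L_0$ satisfies
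$$\omega(\sigma_R\delta^iL)=k\cdot\omega(\sigma_\nu\delta_0^iL_0)\quad\text{for all }i.$$
\end{lemma}

\begin{proof}
We work in $H\rtimes\langle\varphi,\tau\rangle$. For $z\in H$, define $g,h\in H$ by
$$\sigma_Rg=z^{-1}\sigma_Rz,\qquad \sigma_\nu h=\sigma_R^k\cdot z\sigma_Q^{-1}z^{-1}.$$
By the Lang--Steinberg theorem, every $g$ and every $h$ arise in this way. The pairs $(\sigma_Rg,\sigma_Q^{-1})$ and $(\sigma_R,z\sigma_Q^{-1}z^{-1})$ are conjugate, so one commutes if and only if the other does. That is, $g\in GL_n(Q)$ if and only if $h\in GL_n(R)$. Assume that this holds. The elements $(\sigma_Rg)^k\sigma_Q^{-1}\in\sigma_\nu GL_n(Q)$ and $\sigma_\nu h$ are conjugate, and their orders modulo $Z(H)$ are the orders of the automorphisms they induce on $L$ and $L_0$. The order of $\sigma_Rg$ on $L$ is a multiple of $k$, so it is $k$ times the order of $\sigma_\nu h$ on $L_0$.

We have $\det g=(\det z)^{1-R}$ and $(\det h)^\nu=(\det h)^Q=(\det z)^{1-Q}$. Choose a generator $\theta$ of $\mu_{(Q-1)(R-1)}$ with $\theta^{1-R}=\zeta$, and put $\zeta_0=\theta^{\nu(1-Q)}$. Then $\det z=\theta^i$, $\det g=\zeta^i$ and $\det h=\zeta_0^i$ for some $i$. It remains to note, by conjugating with $\delta$ and $\delta_0$, that each side of the required equality depends only on $i$ modulo $(n,Q-1,R-1)=(n,\nu-1,R-1)$.
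\end{proof}

In the rest of this section,
$$Q=R^k,\quad k>1,\quad \alpha=\sigma_R\delta^i,\quad d_0=(n,R-1),\quad c=(i,d_0).$$
Thus $\omega(\alpha L)=k\cdot\omega(\delta_0^iL_0)$, and $X=\langle L_0,\delta_0^i\rangle$ has index $c$ in $PGL_n(R)$. The key condition is
\begin{equation}\label{e:star}
\frac{kd}{c}\quad\text{divides}\quad S=\frac{Q-1}{R-1}.
\end{equation}

\begin{lemma}\label{l:star}
Suppose that all prime divisors of $k$ divide $d$. Then \eqref{e:star} holds if and only if
\begin{itemize}
\item[(a)] $c=d_0$ and $k\mid(Q-1)/d$, or
\item[(b)] $c=d_0/2$, $k$ is even, $R\equiv3\pmod4$ and $2k\mid(Q-1)/d$.
\end{itemize}
In $\Out L$, the element $\alpha$ is conjugate to $\sigma_R$ in case \textup{(a)} and to $\sigma_R\eta$ in case \textup{(b)}.
\end{lemma}

\begin{proof}
We compare $r$-parts for each prime $r\mid d$. If $r\nmid R-1$, the condition is $(k)_r\mid(Q-1)/d$. If $r\mid R-1$ and $(S)_r=(k)_r$, the condition is $(c)_r=(d)_r$. This means that $(c)_r=(d_0)_r$ and $(d)_r\mid R-1$, and the latter is again equivalent to $(k)_r\mid(Q-1)/d$. By Lemma \ref{l:ar}(a), in the remaining case $r=2$, $k$ is even and $R\equiv3\pmod4$. Then $(d_0)_2=2$, and the condition is that $2(k)_2/(c)_2$ divides $(Q-1)/d$. Finally, $i\equiv0\pmod{d_0}$ in case (a), and $i\equiv d_0/2\equiv(d)_{2'}\pmod{d_0}$ in case (b).
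\end{proof}

\begin{lemma}\label{l:field}
Suppose that all prime divisors of $k$ divide $d$. Then $\omega(\alpha L)\subseteq\omega(L)$ if and only if either case \textup{(a)} of Lemma \ref{l:star} holds and $n-1$ is not a power of $p$, or case \textup{(b)} holds and $n$ is not special.
\end{lemma}

\begin{proof}
Let $\omega(\alpha L)\subseteq\omega(L)$. By Lemma \ref{l:spec}, we have $k(R^{n-1}-1)/c\in\omega(L)$. This number is a multiple of $r_{n-1}(R)$ if $n\geqslant4$, and of $(Q^2-1)_2$ if $n=3$. Since $(k,n-1)=1$, it forces $(0;n-1,1)$, and so divides $(Q^{n-1}-1)/d$. Hence $kd/c$ divides $S\cdot(Q^{n-1}-1)/(Q-1)$. The second factor is congruent to $-1$ modulo $d$, and \eqref{e:star} follows.

In case (a), if $n=u_t$, then $kp^t\in\omega(\alpha L)\setminus\omega(L)$. In case (b), suppose that $n=u_t+e$ with $t\geqslant1$ and $e=2^v\geqslant2$. Then $\omega(\alpha L)$ contains $kp^t(R^e-1)/c$, whose $2$-part is $(Q^e-1)_2$ because $c$ is odd. This number forces $(t;e)$, but it does not divide the value because $d$ is even. So the conditions are necessary.

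Conversely, assume the conditions. Take an element of $\delta_0^iL_0$. Its order divides the value $w$ of some shape for $X$, and we show that $kw\in\omega(L)$. The shape with $s=0$ does not occur: the element would be a $p$-element, so $c=d_0$, while $n-1=p^{t-1}$. By Lemma \ref{l:ar}(b), the number $k(R^e-1)$ divides $Q^e-1$ for all $e$. This settles the shapes with at least three blocks. If a prime $r$ divides $(k,e)$, the same lemma applied to $R^r$, $k/r$ and $e/r$ gives
\begin{equation}\label{e:drop}
k(R^e-1)\mid r(Q^{e/r}-1).
\end{equation}
Treating the $r$-part separately, we also obtain
\begin{equation}\label{e:drop2}
k(R^e-1)\mid[Q^{e/r}-1,Q^j-1]\quad\text{whenever }(j)_r\geqslant(e)_r.
\end{equation}

\emph{The shape $(0;n)$.} Let $r$ be the least prime divisor of $k$. The order of $R$ modulo $r$ divides $(k,r-1)=1$, so $r\mid R-1$. By \eqref{e:drop}, the number $kw$ divides $Q^{n/r}-1$, and \eqref{e:room} applies.

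\emph{Two blocks, with $k$ coprime to each $n_i$.} Put $n'=n$ if $t>0$. By Lemma \ref{l:ar}(c), the number $S(R^{n_i}-1)$ divides $Q^{n_i}-1$. Since $(n',d)/(n',c)$ divides $d/c$, condition \eqref{e:star} shows that $kw$ divides the value of the same shape for $L$.

\emph{The shape $(0;n_1,n_2)$, with a prime $r$ dividing $k$ and some $n_i$.} As $r\mid n$, it divides both $n_i$. Say $(n_1)_r\geqslant(n_2)_r$. By \eqref{e:drop2}, the number $kw$ divides $[Q^{n_1}-1,Q^{n_2/r}-1]$, and \eqref{e:room} applies.

\emph{The shape $(t;e)$, with $t>0$ and a prime $r$ dividing $(k,e)$.} If $e$ is not a power of $r$, then $e/r+(e)_r\leqslant e$, and we use \eqref{e:drop2} with $j=(e)_r$, followed by \eqref{e:room}. Let $e$ be a power of $r$. By \eqref{e:room}, it suffices to show that $kw$ divides $p^t(Q^{e/r}-1)$. This follows from \eqref{e:drop} if $r\mid c$. It also follows if $r\nmid R-1$, since then $r\nmid R^e-1$, while $k\mid Q-1$. Otherwise $r$ divides $d_0$ but not $c$. Then we are in case (b), $r=2$ and $n$ is special, contrary to assumption.
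\end{proof}

\begin{lemma}\label{l:exc}
Suppose that $\alpha$ has order $k$ in $\Out L$ and that some prime $r$ divides $k$ but not $d$. Then $\alpha$ is admissible if and only if $n=4$, $12\mid Q+1$ and $k$ is a power of $3$. In this case $\alpha=\sigma_R$ in $\Out L$.
\end{lemma}

\begin{proof}
Let $\alpha$ be admissible, and put $P=R^{k/r}$. By Sylow's theorem in $\langle\delta,\sigma_P\rangle$, the group $\langle\alpha^{k/r}\rangle$ is conjugate to $\langle\sigma_P\rangle$. So $r\cdot\omega(PSL_n(P))\subseteq\omega(L)$. Suppose that
\begin{equation}\label{e:j}
\max(3,n-3)\leqslant j\leqslant n,\qquad r\nmid j.
\end{equation}
Then $Q$ has order $j$ modulo $z=r_j(P)$. If $j\geqslant n-1$, the number $rz$ lies in $\omega(L)$ and forces $(0;j)$ or $(0;j,1)$. If $j\leqslant n-2$, the number $rpz$ lies in $\omega(L)$ and forces $(1;j)$ or $(1;j,1)$. In all cases, $r\mid Q^j-1$.

If $r\mid Q-1$, then $r\nmid n$, and taking $j=n$ we find that $r$ divides $(Q^n-1)/(Q-1)$. This is impossible, as the quotient is congruent to $n$ modulo $r$. So $r\nmid Q-1$. Hence $r$ is odd, and $n\neq3$ because $rp\in\omega(L)$. Moreover, no two consecutive integers satisfy \eqref{e:j}, which leaves only $n=4$ and $r=3$. Taking $j=4$ gives $3\mid Q+1$. Finally, $3p(P-1)\in\omega(L)$ forces $(1;2)$, so it divides $p(Q^2-1)/d$. As $(P-1)_2=(Q-1)_2$, we get $d\mid Q+1$, and hence $4\mid Q+1$. Thus $k$ is odd and $d=2$, so the argument applies to every prime divisor of $k$, and $k$ is a power of $3$.

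Conversely, under the stated conditions $d=2$, so $\delta^i=\alpha^k=1$ in $\Out L$. Also $12\mid R+1$ and $k(R+1)\mid Q+1$. Every element of $\omega(L_0)$ divides one of
$$(R^2+1)(R+1)/2,\qquad R^2-1,\qquad p(R^2-1)/2,\qquad R^3-1.$$
Each of the first three, multiplied by $k$, divides the same expression in $Q$, and $k(R^3-1)$ divides $Q^2-1$. So $\omega(\alpha L)\subseteq\omega(L)$. The same applies to $\alpha^3,\alpha^9,\dots$. Cosets that generate the same subgroup of $\Out L$ have the same spectrum, so $\alpha$ is admissible.
\end{proof}

\section{The graph automorphism}

We treat $\tau$ together with its roots of $2$-power order. In this section,
$$Q=-R^k,\qquad k\in\{1,2,4,8,\dots\},\qquad q_0=|R|.$$
If $k=1$, then $\sigma_R$ acts on $L$ as $\tau$. If $k>1$, then $Q\equiv3\pmod4$. Let $E$ be the identity matrix, $\|h\|$ the order of a matrix $h$ modulo scalars, and $\chi$ the quadratic character of the field of order $q_0$.

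Lemma \ref{l:sh}, applied twice if $R<0$, reduces $\sigma_R\delta^iL$ to a coset of $PSL_n(q_0)$ in $\tau PGL_n(q_0)$. Since $\tau g$ has order $2\|gg^{-\top}\|$, we obtain
\begin{equation}\label{e:coset}
\omega(\sigma_R\delta^iL)=\{2k\|h\|\ :\ h=-gg^{-\top}\},
\end{equation}
where $g$ runs over $GL_n(q_0)$, subject to $\chi(\det g)=(-1)^i$ if $n$ is even.

A \emph{cycle} $(\lambda,e,N)$, where $N=q_0^e\pm1$ and $\lambda\in\mu_N$, is the multiset of the $2e$ elements $\lambda^{\pm q_0^j}$ with $0\leqslant j<e$. Its \emph{sign} is $\lambda^{N/2}=\pm1$. In the next lemma, the use of $\det(g^\top-g)$ comes from the proof of \cite[Lemma 4.5]{G17}. The construction in (c) is a version of the bilinear form that Wall attaches to an isometry \cite{W}.

\begin{lemma}\label{l:cyc}
Let $g\in GL_n(q_0)$ and $h=-gg^{-\top}$.
\begin{itemize}
\item[(a)] After one eigenvalue $-1$ is discarded if $n$ is odd, the eigenvalues of $h$ split into cycles, each of which is $\{1,1\}$, is $\{-1,-1\}$, or has no repeated elements.
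\item[(b)] If $n$ is even, then $h$ has an even number of Jordan blocks with eigenvalue $-1$. If it has none, then $\chi(\det g)$ is the product of the signs in any splitting of the eigenvalues into cycles.
\item[(c)] Take $t\geqslant0$ and cycles $(\lambda_i,e_i,N_i)$ with $\lambda_i\neq-1$ and $u_t+2\sum e_i=2\lfloor n/2\rfloor$. For some $g$, the matrix $h$ is the direct sum of a semisimple matrix with these cycles as eigenvalues, of $J_{u_t}$ if $t>0$, and of $(-1)$ if $n$ is odd.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The matrices $h^{-1}=-g^\top g^{-1}$ and $h^\top=-g^{-1}g^\top$ are conjugate. So the multiset of eigenvalues is invariant under inversion as well as under $q_0$th powers, and the orbits of eigenvalues other than $\pm1$ are cycles. Since $\det h=(-1)^n$, the multiplicity of $-1$ has the parity of $n$. Hence the multiplicity of $1$ is even.

(b) The matrix $(h+E)g^\top=g^\top-g$ is skew-symmetric, so its rank is even and its determinant is a square. This gives the first claim, and shows that $\chi(\det g)=\chi(\det(h+E))$ if $h+E$ is invertible. Consider a cycle $(\lambda,e,N)$ and write $\lambda=\xi^2$. Then $(1+\lambda)(1+\lambda^{-1})=(\xi+\xi^{-1})^2$, so the cycle contributes $(\xi+\xi^{-1})^{q_0^e-1}$ to $\det(h+E)^{(q_0-1)/2}$. This contribution equals $\lambda^{N/2}$, because $\xi^{q_0^e}=\lambda^{N/2}\xi^{\pm1}$.

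(c) The summand $(-1)$ comes from the $1\times1$ matrix $g=(1)$, so we may assume that the dimension is even. Each cycle is the multiset of eigenvalues of a semisimple element of $SL_2(q_0^e)\leq Sp_{2e}(q_0)$, and a regular unipotent element of $Sp_{u_t}(q_0)$ has one Jordan block. So there is a matrix $h$ of the required form with $hWh^\top=W$, where $W$ is invertible and skew-symmetric. Then $g=(h+E)W$ is invertible and $g^\top=-h^{-1}g$.
\end{proof}

In what follows, (i)--(v) refer to the conditions in Theorem \ref{t:graph}.

\begin{lemma}\label{l:no}
\textup{(a)} Under each of \textup{(i)--(v)}, the number $a$ lies in $\omega(\tau L)\setminus\omega(L)$.

\textup{(b)} If $k>1$, $4\mid n$ and $n\geqslant16$, then $\omega(\sigma_RL)\not\subseteq\omega(L)$.

\textup{(c)} If $n$ is even and $i$ is odd, then $\omega(\sigma_R\delta^iL)\not\subseteq\omega(L)$.
\end{lemma}

\begin{proof}
We construct $h$ by Lemma \ref{l:cyc}(c) and find $\chi(\det g)$ by Lemma \ref{l:cyc}(b). Call a cycle \emph{full} if $N>2$ and $\lambda$ generates $\mu_N$; its sign is $-1$. A scalar power of $h$ must be $\pm E$. So if $h$ consists of one full cycle, then $\|h\|=N/2$. If $h$ consists of two full cycles with $(N_1)_2\neq(N_2)_2$, then $\|h\|=[N_1,N_2]$.

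(a) Here we take $k=1$. For (i) and (iii), use $h=J_{u_t}\oplus(-1)$ and $h=J_{u_t}$. The only values divisible by $p^t$ are $p^t(Q-1)/d$ and $p^t$, respectively.

For (ii), put $e=(n-1)/2$. Use $(-1)$ and a cycle in which $-\lambda$ generates $\mu_{Q^e-1}$. As $e$ is a power of $2$, the number $a=2(Q^e-1)$ forces $(0;2e,1)$. It does not divide $(Q^{2e}-1)/d$, since $d>1$ is odd and so does not divide $Q^e+1$.

For (iv), use one cycle with $N=|a|$ and $\lambda$ of odd order $N/2$. The even number $a$ is a multiple of $r_n(Q)$, so it forces $(0;n)$. But the value of this shape is odd.

For (v), put $e_1=(n)_2$ and $e_2=n/2-e_1$. Use full cycles with $N_1=|Q^{e_1}-1|$ and $N_2=|Q^{e_2}+1|$. Since $(2e_2)_2=e_1$, we have $(N_1)_2>(N_2)_2$, so $2\|h\|=a$. A shape whose value is divisible by $a$ has some $n_i$ divisible by $2e_1$ and some $n_j$ divisible by $2e_2>n/2$. Hence it is $(0;2e_1,2e_2)$, with $n'=(n)_{2'}$. An odd prime $r\mid d$ divides $n'$ but not $e_1e_2$. So the $r$-part of the value is less than $(Q-1)_r$, which divides $a$.

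(b) Write $n/2=e_1+e_2$ with coprime odd $e_i\geqslant3$, taking $n/4\pm1$ or $n/4\pm2$. Use full cycles with $N_1=q_0^{e_1}-1$ and $N_2=q_0^{e_2}+1$. The orders of $Q$ modulo $r_{e_1}(q_0)$ and $r_{e_2}(-q_0)$ are $2e_1$ and $2e_2$, so $2k[N_1,N_2]$ forces $(0;2e_1,2e_2)$. Its $2$-part is $(Q^2-1)_2$, while that of the value is $(Q^2-1)_2/2$.

(c) If (iv) holds, then $k=1$, and one full cycle with $N=|Q^{n/2}+1|$ gives the order $N$, which is not in $\omega(L)$ by (a). Suppose that (iv) fails, so that $(d)_2=(Q-1)_2$. If $k>1$, we may assume that $R\equiv1\pmod4$, since \eqref{e:coset} is the same for $R$ and $-R$. Let $e$ be the odd one of $n/2$ and $n/2-1$, and put $N=|R^e-1|$. Then $(kN)_2=(Q^e+1)_2$. If $e\geqslant3$, then $Q$ has order $2e$ modulo $r_e(R)$. If $e=1$, then $n=4$, $Q\equiv3\pmod4$ and $4\mid N$. In either case $N>2$, and a shape whose value is divisible by $N$ has some $n_j$ divisible by $2e$.

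If $e=n/2$, one full cycle gives the order $kN$, which forces $(0;n)$. If $e=n/2-1$, one full cycle and $J_2$ give the order $2kpN$, which forces $(1;2e)$. The values of these shapes have $2$-parts $(kN)_2/(d)_2$ and $(kN)_2$, respectively, and both are too small.
\end{proof}

\begin{lemma}\label{l:yes}
Suppose that none of \textup{(i)--(v)} holds, and that $k=1$ if $4\mid n$ and $n\geqslant16$. Then $\omega(\sigma_RL)\subseteq\omega(L)$.
\end{lemma}

\begin{proof}
Take $h$ as in \eqref{e:coset} with $i=0$, and put $a=2k\|h\|$ and $p^t=(a)_p$. Split the eigenvalues as in Lemma \ref{l:cyc}(a). If $t>0$, let $\lambda_0$ be the eigenvalue of a Jordan block of size at least $u_t$. Delete $u_t/2$ copies of its cycle if $\lambda_0=\pm1$, and $u_t-1$ copies otherwise. Let $(\lambda_i,e_i,N_i)$, $1\leqslant i\leqslant s$, be the remaining cycles. They contain every eigenvalue other than $\pm1$, and $u_t+2\sum e_i\leqslant n$.

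If $s=0$, then $n=u_t+1$ because (iii) fails, and $Q\equiv1\pmod4$ because (i) fails. So $k=1$, and $a$ divides $4p^t$, which divides the value $p^t(Q-1)/d$.

Let $s\geqslant1$. If $k=1$, then $N_i=|Q^{e_i}\pm1|$. If $k>1$, then $kN_i$ divides $q^{e_i}-1$. Call the $i$th cycle \emph{split} if $kN_i\mid Q^{e_i}-1$. For a non-split cycle, $kN_i\mid Q^{e_i}+1$, and $e_i$ is odd if $k>1$. In any case $2kN_i$ divides $M_i=Q^{2e_i}-1$, and so
$$a\mid p^t[M_1,\dots,M_s].$$
By \eqref{e:room}, only four cases remain. We omit the subscript when $s=1$.

\emph{Case 1: $t=0$, $s=1$, $n=2e+1$.} If the cycle is not split, or if $d=1$, then $2kN$ divides $M/d\in\omega(L)$. Otherwise $e$ is not a power of $2$, because (ii) fails. Then $a$ divides $[Q^e-1,Q^{2(e)_2}-1]$, and \eqref{e:room} applies.

\emph{Case 2: $t=0$, $s=1$, $n=2e$.} The sign of the cycle is $1$, so $\|h\|$ divides $N/(4,N)$. In particular, $a\mid kN$. If the cycle is split, then $a$ divides $Q^e-1\in\omega(L)$. Otherwise the odd part of $a$ divides $Q^e+1$, and hence divides $w=(Q^n-1)/((Q-1)d)$. It remains to compare $2$-parts. If $Q\equiv1\pmod4$, then $(a)_2=2$, and $w$ is even because (iv) fails. If $Q\equiv3\pmod4$, then $(w)_2=k(q_0^n-1)_2/4$, and it suffices to note that $8N/(4,N)$ divides $q_0^n-1$.

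\emph{Case 3: $t>0$, $s=1$, $n=u_t+2e$.} We claim that $\|h\|$ divides $p^tN/2$ for a suitable choice of $N$. If $\lambda_0\neq\pm1$, all eigenvalues belong to one cycle, and this is clear. If $\lambda_0=1$ and $\lambda\neq-1$, then $\lambda^{N/2}=1$ by Lemma \ref{l:cyc}(b). Otherwise $\lambda=-1$; when $\lambda_0=-1$, this is because there is a second Jordan block with eigenvalue $-1$. Then $e=1$, and we choose $N=q_0\pm1$ divisible by $4$. The claim follows, so $a$ divides $p^t(Q^e-1)$ or $p^t(Q^e+1)$. The first number lies in $\omega(L)$ by \eqref{e:room}, and the second divides the value $p^tM/d$.

\emph{Case 4: $t=0$, $s=2$, $n=2e_1+2e_2$.} If one $e_i$ divides the other, then $a$ divides $M_1$ or $M_2$, and \eqref{e:room} applies. Assume that neither does. In particular, $\lambda_i\neq\pm1$. The value of $(0;2e_1,2e_2)$ is $w=[M_1,M_2]/(n',d)$, where $n'=(e_1+e_2)/(e_1,e_2)\geqslant5$. If $(e_1)_2\neq(e_2)_2$, then $n'$ is an odd divisor of $n$. Since (v) fails, $(n',d)=1$, and so $a\mid w$.

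Let $(e_1)_2=(e_2)_2$, so that $(M_1)_2=(M_2)_2$. If a cycle is split, say the second, then $a$ divides $[M_1,Q^{e_2}-1]$, and \eqref{e:room} applies. Let both be non-split. If $k>1$, then both $e_i$ are odd, so $4\mid n$ and $n\geqslant2(3+5)$, contrary to the hypothesis. Hence $k=1$, and the numbers $N_i=|Q^{e_i}+1|$ have equal $2$-parts. The two signs are equal, so $h^{[N_1,N_2]/2}$ is scalar. Thus $a$ divides $[N_1,N_2]$, which divides $[M_1,M_2]/(Q-1)$ and hence $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:graph}]
Apply Lemmas \ref{l:no}(a) and \ref{l:yes} with $k=1$.
\end{proof}

\section{Classification of admissible groups}

\begin{prop}\label{p:main}
Let $L<G\leq\Aut L$. The group $G$ is admissible if and only if $G/L$ is conjugate in $\Out L$ to $\langle\alpha\rangle$, where one of the following holds for some $R$ and $k$.
\begin{itemize}
\item[(A)] $\alpha=\sigma_R$ and $Q=R^k$, where $k>1$ divides $b$, and $n-1$ is not a power of $p$.
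\item[(B)] $\alpha=\sigma_R\eta$ and $Q=R^k$, where $k$ is an even divisor of $b$, $2k\mid(Q-1)/d$, $R\equiv3\pmod4$, and $n$ is not special. Moreover, $k=2$ if $n-1$ is a power of $p$.
\item[(C)] $\alpha=\sigma_R$ and $Q=-R^k$, where $(k)_{2'}$ divides $b$, and $\tau$ is admissible. Moreover, $k$ is odd if $4\mid n$ and $n\geqslant16$.
\end{itemize}
\end{prop}

\begin{proof}
We begin with two remarks. In case (b) of Lemma \ref{l:star}, we have $(Q-1)_2=(k)_2(R+1)_2$. So $(d)_2$ divides $R+1$, and
\begin{equation}\label{e:sq}
(\sigma_R\eta)^2=\sigma_{R^2}\eta^{R+1}=\sigma_{R^2}.
\end{equation}
Also, \emph{if $\tau$ is admissible, then $b$ is odd}. Otherwise $n$ and $(Q-1)/d$ would be even, and (iv) would hold.

\emph{Sufficiency.} Every non-trivial subgroup of a listed group is again listed. This is clear for (A), and follows from \eqref{e:sq} for (B). In (C), subgroups of even order are of type (C), and those of odd order are of type (A), since (iii) fails. So it is enough to prove that $\omega(\alpha L)\subseteq\omega(L)$. For (A) and (B), this is done in Lemmas \ref{l:field} and \ref{l:exc}.

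In (C), put $l=(k)_{2'}$, $P=-R^{k/l}$ and $L_1=PSL_n(P)$. Since $P^l=Q$ and $l$ is odd, $(P-1)_2=(Q-1)_2$ and $(n,P-1)$ divides $d$. So (i)--(v) fail for $L_1$ as well. Lemmas \ref{l:sh} and \ref{l:yes}, together with case (A), give
$$\omega(\sigma_RL)=k\cdot\omega(\tau L_0)=l\cdot\omega(\sigma_RL_1)\subseteq l\cdot\omega(L_1)=\omega(\sigma_PL)\subseteq\omega(L).$$

\emph{Necessity.} Let $G$ be admissible and $G\cap PGL_n(Q)=X_c$. The value of $(0;n)$ for $X_c$ is a multiple of $r_n(Q)$, so it must divide the value of $(0;n)$ for $L$. Hence $c=d$, and $G/L$ embeds in $\Phi$. Its image corresponds to a subgroup $\Gamma$ of $\{\pm p^j:j\in\mathbb Z\}$ containing $Q$.

Suppose that $-1\notin\Gamma$. Then $\Gamma=\langle R\rangle$ with $Q=R^k$, and $G/L$ is generated by an element $\sigma_R\delta^i$ of order $k$. Lemmas \ref{l:star}--\ref{l:exc} give (A) or (B), except for the last clause of (B). That clause follows from \eqref{e:sq} and Lemma \ref{l:field} applied to $\sigma_{R^2}$.

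Suppose that $\Gamma=\langle-1,q_0\rangle$, where $q_0>1$ and $q=q_0^k$. Then $G/L$ contains an element of $\tau\langle\delta\rangle$. By Lemma \ref{l:no}(c) it is conjugate to $\tau$, so $\tau$ is admissible and $b$ is odd. If $\varepsilon=1$ and $k$ were even, the previous paragraph applied to $\langle\sqrt q\,\rangle\leq\Gamma$ would make $b$ even. Hence $R=-\varepsilon q_0$ satisfies $Q=-R^k$, and $G/L$ is generated by an element $\alpha=\sigma_R\delta^i$ of order $2k$.

The number $(d,R-1)$ divides $(Q-1,Q+1)=2$. So we may assume that $i=0$, or that $i=1$ and $n$ is even. For $l=(k)_{2'}$, we have $\alpha^l=\sigma_{R^l}\delta^{i'}$ with $i'\equiv i\pmod2$. Parts (c) and (b) of Lemma \ref{l:no}, applied to $R^l$ and $k/l$, give $i=0$ and the last clause of (C). Finally, if $l>1$, the subgroup of order $l$ falls under the case $-1\notin\Gamma$, so $l\mid b$.
\end{proof}

It remains to rewrite this list in terms of $\varphi$, $\tau$ and $\eta$.

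\begin{proof}[Proof of Theorem \ref{t:uni}]
Here $Q<0$, and $\Phi=\langle\varphi\rangle$ is cyclic of order $2m$. Type (B) does not occur. Types (A) and (C) both require that $n-1$ is not a power of $p$. Type (A) gives the non-trivial subgroups of $\langle\psi\rangle$. If $\tau$ is admissible, type (C) gives the subgroups of even order of $\langle\psi\tau\rangle$ when $4\mid n$ and $n\geqslant16$, and those of $\langle\psi\varphi^{(m)_{2'}}\rangle$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lin}]
Suppose first that $n-1$ is not a power of $p$. With $l=(k)_{2'}$, each listed group is $\langle\varphi^{m/l}\rangle\times\langle\alpha^l\rangle$, and the only condition on $l$ is $l\mid b$. So the first factor is an arbitrary subgroup of $\langle\psi\rangle$, and it suffices to list the elements $\alpha$ for which $k$ is a power of $2$. If $b$ is odd, only (C) can occur; it gives $\tau$, provided that $\tau$ is admissible. If $b$ is even, (C) does not occur, and (A) gives $\phi^i$ and $\phi^i\tau$ with $2i\mid(b)_2$.

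Type (B) requires that $n$ and $m$ are even and that $n$ is not special. If $k<(b)_2$, then $2k\mid(q-1)/d$ and $q^{1/k}\equiv1\pmod4$. So $R=-q^{1/k}$, and we obtain the elements $\phi^{2j}\tau\eta$ with $4j\mid(b)_2$. Now let $k=(b)_2$, and choose $\kappa=\pm1$ with $p\equiv\kappa\pmod4$. Since $(q-1)_2=(m)_2(p-\kappa)_2$, we have
$$2(b)_2\mid(q-1)/d\iff((q-1)/d)_2>(m)_2\iff(n)_2<(p-\kappa)_2.$$
When this holds, $k=(m)_2$ and $R=-\kappa q^{1/k}$. So $\alpha=\phi\tau\eta$ if $\kappa=1$, and $\alpha=\phi\eta$ if $\kappa=-1$. The inequality $(n)_2<(p+\kappa)_2$ never holds, so we have obtained the last six rows of Table 1.

If $n-1$ is a power of $p$, only (B) with $k=2$ occurs. By the same computation, it gives $\varphi^{m/2}\tau\eta$ if $(b)_2>2$. Otherwise it requires $(m)_2=2$ and $(n)_2<(p-\kappa)_2$, and gives $\varphi^{m/2}\tau\eta$ if $\kappa=1$ and $\varphi^{m/2}\eta$ if $\kappa=-1$. For even $m$, the inequality $(n)_2<(p-\kappa)_2$ implies $(b)_2=(m)_2$, so these are exactly the first two rows.
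\end{proof}

\end{document}
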